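# Sweeping out the resonance: a relativistic false vacuum in a driven Bose gas without cutoff or damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-component Bose gas with a rapidly modulated linear coupling has been proposed as a simulator of relativistic false vacuum decay. The modulation that creates the false vacuum also amplifies short-wavelength modes exponentially, and existing treatments remove this instability by assuming a momentum cutoff or damping. Here we prove that neither is needed if the modulation frequency is swept. The effective Hamiltonian is unchanged. At high modulation frequency, the gain of every Bogoliubov mode of both the false and the true vacuum obeys an explicit bound that does not grow with the observation time. The nonlinear Gross-Pitaevskii dynamics, and the fluctuations around it, converge to those of the static model uniformly in wavenumber. In one dimension a sufficiently fast sweep keeps a state below the critical-bubble energy trapped for all time. Finally, we derive a lower bound on the number of excitations that any fast waveform must create. The sweep attains it in two dimensions. In one dimension, at given drive power and the proposed modulation depth, it comes within 0.13%.

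## I. Introduction

A first-order phase transition begins with a bubble. Coleman and Callan showed how such a bubble forms by quantum tunneling when a relativistic scalar field is trapped in a metastable minimum [1,2]. Their theory is used throughout cosmology and particle physics, where direct tests are out of reach.

Fialko *et al.* proposed to test it with the relative phase of a two-component Bose-Einstein condensate [3,4]. A radio-frequency field couples the components. Modulating this field turns a maximum of the phase potential into a local minimum, as in Kapitza's pendulum [5]. The central conclusion of Ref. [4] is that the microscopic degrees of freedom of the gas do not prevent observation of the decay. Experiments have since seen thermal bubble nucleation in a nonrelativistic ferromagnetic superfluid [6], and have realized the undriven relativistic field in two dimensions [7].

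The modulation, however, creates a serious problem. Braden *et al.* found that it drives a band of short-wavelength modes into parametric resonance [8]. They concluded that a periodically modulated gas obeying the Gross-Pitaevskii equations at all scales does not provide a false vacuum [9]. Thermal damping is estimated to be too weak to help [10], and simulations have relied on a momentum cutoff [11,12]. Reference [12] leaves open what quenches the instability in practice. Modulation can be avoided in a spin-1 gas, at the cost of a third component [13]. Multi-tone drives suppress related instabilities in optical lattices [14].

Ng *et al.* suggested, without analysis, that sweeping the modulation frequency could reduce the parametric gain [11]. Detuning and chirping are also familiar remedies in plasma physics [15,16]. The idea of sweeping is therefore not ours. What has been missing is a demonstration that it works for all modes, that it survives the nonlinearity, and that no other waveform does substantially better.

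In this paper we prove these three statements within Gross-Pitaevskii and Bogoliubov theory. Section II reduces the drive exactly to one time-dependent coefficient. Section III bounds the gain of all modes of both vacua. Section IV treats nonlinear evolution and shows that the classical energy barrier survives. Section V finds the least possible production of excitations. Section VI gives estimates for the parameters of Ref. [4].

## II. The model

We set $\hbar=1$ and consider the Hamiltonian

$$
H=\int d\mathbf r\,\Big\{\sum_{j=1}^2\Big[\frac{|\nabla\psi_j|^2}{2m}-\mu|\psi_j|^2+\frac g2|\psi_j|^4\Big]+g_{12}|\psi_1|^2|\psi_2|^2-[\nu+\dot\theta(t)](\bar\psi_1\psi_2+\bar\psi_2\psi_1)\Big\}, \tag{1}
$$

with $\nu>0$ and $|g_{12}|<g$. A bar denotes complex conjugation. Each component has mean density $\rho_0$, and we define $g_\pm=(g\pm g_{12})/2$ and $G=2g_-\rho_0$.

### A. Swept Kapitza pendulum

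The drive is

$$
\theta(t)=\delta\sin\Phi(t),\qquad \dot\Phi=\omega(t),\qquad 0<\delta\le\tfrac14 . \tag{2}
$$

The applied coupling is thus $\nu+\delta\,\omega(t)\cos\Phi(t)$, and constant $\omega$ gives the original proposal. We use mainly the linear sweep $\omega=W+\alpha t$ on $0\le t\le T$, with $\alpha>0$.

Introduce the spinor $\chi=(a,b)$ by

$$
a=e^{i\theta}(\psi_1-\psi_2)/\sqrt2,\qquad b=e^{-i\theta}(\psi_1+\psi_2)/\sqrt2 ,
$$

and put $\rho=|a|^2+|b|^2$. This rotation removes the term in $\dot\theta$. The interaction energy density is $\frac12g_+\rho^2+\frac12g_-(|\psi_1|^2-|\psi_2|^2)^2$, and $|\psi_1|^2-|\psi_2|^2=2\,\mathrm{Re}(e^{2i\theta}\bar ab)$. The dynamics is therefore generated exactly by

$$
H[q]=\int d\mathbf r\,\Big\{\frac{|\nabla\chi|^2}{2m}-\mu\rho+\frac{g_+}2\rho^2+g_-|a|^2|b|^2+g_-\mathrm{Re}(q\,\bar a^2b^2)+\nu(|a|^2-|b|^2)\Big\},\qquad q=e^{4i\theta}. \tag{3}
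$$

The Gross-Pitaevskii equations read

$$
\begin{aligned}
i\partial_ta&=\big(-\nabla^2/2m-\mu+\nu+g_+\rho+g_-|b|^2\big)a+g_-q\,\bar a\,b^2,\\
i\partial_tb&=\big(-\nabla^2/2m-\mu-\nu+g_+\rho+g_-|a|^2\big)b+g_-\bar q\,a^2\,\bar b .
\end{aligned} \tag{4}
$$

For every drive they have two stationary solutions. The false vacuum is $\chi_F=(\sqrt{2\rho_0},0)$, with $\mu=2g_+\rho_0+\nu$. The true vacuum is $(0,\sqrt{2\rho_0})$, with $\mu=2g_+\rho_0-\nu$.

### B. Effective Hamiltonian

Expanding in Bessel functions $J_\ell\equiv J_\ell(4\delta)$ gives

$$
q=J+f(t),\qquad J=J_0,\qquad f=\sum_{\ell\ne0}J_\ell\,e^{i\ell\Phi(t)} . \tag{5}
$$

The effective Hamiltonian is $H[J]$, whatever the function $\omega(t)$. At fixed, equal densities its potential for the relative phase $\phi_a$ is

$$
-2\nu\rho_0\Big[\cos\phi_a-\frac{\lambda^2}2\sin^2\phi_a\Big],\qquad \lambda^2=\frac{G(1-J)}{2\nu}. \tag{6}
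$$

Since $1-J=4\delta^2+O(\delta^4)$, this is the potential of Ref. [4]. We assume $\lambda>1$, so that $\phi_a=\pi$ is a local minimum. The natural frequency is $\omega_0=2\sqrt{\nu G}$. The pair coupling produced by the drive is measured by

$$
\gamma=2G\delta\simeq\lambda\omega_0/\sqrt2 .
$$

We will use two forms of van der Corput's lemma [17], valid on any interval:

$$
\Big|\int e^{i\varphi}dt\Big|\le\frac2{\min|\dot\varphi|}\quad(\dot\varphi\text{ monotone}),\qquad \Big|\int e^{i\varphi}dt\Big|\le\frac6{\sqrt\alpha}\quad(|\ddot\varphi|\ge\alpha). \tag{7}
$$

The first follows by integration by parts. The second follows from the first after removing the interval where $|\dot\varphi|<\sqrt{2\alpha}$.

The ability of the drive to excite any resonance during a time interval $I$ is measured by

$$
\eta(I)=\sup_{\Xi\in\mathbb R}\ \sup_{[t_1,t_2]\subset I}\Big|\int_{t_1}^{t_2}f(t)\,e^{i\Xi t}dt\Big| . \tag{8}
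$$

For a periodic drive, $\eta(I)\ge J_1|I|-O(1/\omega)$, so raising the frequency does not make it small. For a sweep, Eq. (7) and the inequality $|J_\ell|\le(2\delta)^{|\ell|}/|\ell|!$ give

$$
\eta(I)\le\frac{12\,(e^{2\delta}-1)}{\sqrt{\min_I\dot\omega}} . \tag{9}
$$

## III. Quantum fluctuations of the two vacua

Around either vacuum, the occupied component carries ordinary phonons, which are not driven at linear order. We expand the empty component in real standing waves. In the false vacuum each amplitude obeys

$$
i\dot\beta=E\beta+G\bar q\,\bar\beta,\qquad E=e_k+G-2\nu,\qquad e_k=k^2/2m . \tag{10}
$$

In the true vacuum $\bar q$ is replaced by $q$, and $E=e_k+G+2\nu$. For $q=J$ the frequency is $\Omega=\sqrt{E^2-G^2J^2}$. In the false vacuum, with $\nu,e_k\ll G$, this gives the relativistic dispersion $\Omega^2\simeq Gk^2/m+\omega_0^2(\lambda^2-1)$.

Define the quasiparticle amplitude $z=e^{i\Omega t}(\beta\cosh\vartheta+\bar\beta\sinh\vartheta)$, where $\sinh2\vartheta=GJ/\Omega$. Substitution gives

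$$
i\dot z=-hz+p\,e^{2i\Omega t}\bar z,\qquad h=\frac{G^2J}{\Omega}\,\mathrm{Re}f,\qquad p=G\Big(\frac E\Omega\,\mathrm{Re}f\mp i\,\mathrm{Im}f\Big), \tag{11}
$$

with the upper sign for the false vacuum. The propagator $Y(t)$ is an area-preserving real-linear map of the complex plane, and we write its norm as $e^{r_k}$. A mode initially in the Bogoliubov vacuum of $H[J]$ then contains $n_k=\sinh^2r_k$ quasiparticles.

Write $p=\sum_{\ell\neq0}p_\ell e^{-i\ell\Phi}$ and $h=\sum_{\ell\ne0}h_\ell e^{i\ell\Phi}$. The real part of $f$ contains the even harmonics, and the imaginary part contains the odd ones. Hence $|p_\ell|=G|J_\ell|$ and $h_\ell=0$ for odd $\ell$, while $|h_\ell|\le|p_\ell|=G|J_\ell|E/\Omega$ for even $\ell$. For all modes of both vacua,

$$
\frac{\Omega^2}{E^2}\ge1-\frac{GJ}{G-2\nu}\ge(1-J)(1-\lambda^{-2})\ge\frac{15}4\delta^2(1-\lambda^{-2}).
$$

The Bessel inequality then yields

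$$
\sum_\ell|\ell|\,(|p_\ell|+|h_\ell|)\le4G\delta\Big(\cosh2\delta+\frac{2E}\Omega\sinh2\delta\Big)\le K\equiv\frac{7\gamma\lambda}{\sqrt{\lambda^2-1}} . \tag{12}
$$

At fixed $\lambda$, the constant $K$ is of order $\omega_0$, even in the relativistic limit $\nu/G\to0$.

### A. Passage through one resonance

Consider first a single term, $i\dot z=p_*e^{i\varphi}\bar z$, with $0\le p_*\le\gamma$ and $|\ddot\varphi|\ge\alpha$. This is the bosonic Landau-Zener problem. We need a bound valid between any two times.

With $c=e^{-i\varphi/2}z$ and $\Delta=\dot\varphi/2$, the equation becomes $i\dot c=\Delta c+p_*\bar c$. Fix $\Delta_*>\gamma$. The interval on which $|\Delta|\le\Delta_*$ lasts at most $4\Delta_*/\alpha$, and on it $\ln|c|$ grows at a rate of at most $\gamma$.

Suppose next that $\Delta\ge\Delta_*$ and $\Delta$ is increasing. The form $Q=\Delta|c|^2+p_*\mathrm{Re}\,c^2$ satisfies

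$$
\dot Q=\dot\Delta|c|^2,\qquad(\Delta-\gamma)|c|^2\le Q\le(\Delta+\gamma)|c|^2 .
$$

It follows that $Q/(\Delta-\gamma)$ is nonincreasing. Hence $|c|^2$ grows by at most the factor $(\Delta_*+\gamma)/(\Delta_*-\gamma)$.

The other signs of $\Delta$ and $\dot\Delta$ reduce to this case through $c\to i\bar c$ and $c(t)\to\bar c(-t)$. Here we use that an area-preserving linear map of the plane and its inverse have equal norms.

There are at most two outer intervals. The logarithm of the norm is therefore at most $4\gamma\Delta_*/\alpha+2\,\mathrm{artanh}(\gamma/\Delta_*)$. Choosing $\Delta_*^2=\gamma^2+\alpha/2$ turns this into

$$
r_*=2\sigma\sqrt{1+\sigma^2}+2\,\mathrm{arsinh}\,\sigma,\qquad\sigma^2=2\gamma^2/\alpha . \tag{13}
$$

### B. All wavenumbers

We now take the linear sweep with $W\ge4G$. For a given mode, let $\ell_*$ be an integer nearest to $2\Omega/W$. Write Eq. (11) as $\dot Y=(A_0+A_1)Y$, where $A_0$ is the term containing $p_{\ell_*}$. If $\ell_*=0$, we set $A_0=0$.

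If $\ell_*\ge1$, then $\Omega\ge G$, so $E/\Omega\le\sqrt2$ and $|p_{\ell_*}|\le\gamma$. By Eq. (13), the propagator $Y_0(t,t')$ of $A_0$ has norm at most $e^{r_*}$.

Each term of $A_1$ has the phase $\ell\Phi$ or $2\Omega t-\ell\Phi$, whose initial rate of change is at least $W/2$ in magnitude. There are two cases:

- If $|\ell|\alpha T\le W/4$, the rate stays above $W/4$. By Eq. (7), the integral of the phase factor is at most $8/W$.
- Otherwise the integral is at most $6/\sqrt\alpha\le24|\ell|\sqrt\alpha\,T/W$.

With Eq. (12), the integral $B(t)=\int_0^tA_1dt'$ therefore obeys

$$
\|B(t)\|\le8K(1+3\sqrt\alpha\,T)/W .
$$

Duhamel's formula and one integration by parts give

$$
Y(t)-Y_0(t,0)=B(t)Y(t)+\int_0^tY_0(t,t')\big[A_0B-B(A_0+A_1)\big]Y(t')\,dt' . \tag{14}
$$

Both $A_0$ and $A_0+A_1$ have norm at most $K$. Thus $\sup\|Y\|\le e^{r_*}+\kappa\sup\|Y\|$, where

$$
\kappa=8e^{r_*}(1+2KT)(1+3\sqrt\alpha\,T)\,K/W .
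$$

We have arrived at our first result.

**Result 1.** *Let $W\ge4G$ and $\kappa<1$. For both vacua, every wavenumber, every dimension and all $0\le t\le T$,*

$$
r_k(t)\le r_*-\ln(1-\kappa). \tag{15}
$$

As $W\to\infty$ the bound tends to $r_*$, which depends only on $\gamma^2/\alpha$. A sweep rate of order $\omega_0^2$ thus gives a gain of order one, for any fixed observation time and any system size. For $\alpha=0$, the same argument gives $r_k(T)\to GJ_1T\simeq\gamma T$ at $2\Omega=W$. This is the instability of Ref. [8].

We record one further consequence. If $2\Omega\le(1-\varepsilon)W$, every phase changes at a rate of at least $\varepsilon W$. Equation (14) with $A_0=0$ then gives

$$
n_k=O(W^{-2}), \tag{16}
$$

uniformly in these modes and in $\alpha$.

## IV. Nonlinear dynamics

Stability of the two vacua does not by itself guarantee that a bubble evolves correctly. Averaging theorems for the nonlinear Schrödinger equation with a periodic coefficient are known for a fixed initial state [18]. Here we need a bound that is uniform over initial perturbations, including resonant ones. We combine integration by parts in the interaction picture [19] with the quantity (8). Quantities of this kind were used by Chouk and Gubinelli for modulated dispersion [20].

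### A. Bubbles and their fluctuations

Let $\|\chi\|_{\mathcal W}$ be the total variation of the Fourier transform of $\chi$. In a periodic box this is the sum of the moduli of the Fourier coefficients. This Wiener norm bounds $\sup|\chi|$, is submultiplicative, and is preserved by free evolution.

Suppose that $\chi^0$ solves Eq. (4) with $q=J$, and that $\|\chi^0\|_{\mathcal W}\le B_0$ on $[0,T]$. Let $\chi$ be the driven solution with the same initial value. In the interaction picture, $z=e^{-it\nabla^2/2m}\chi$, it obeys

$$
\dot z=\mathcal F_t(z)+\mathcal P_t(z).
$$

Here $\mathcal F_t$ is the averaged part, and $\mathcal P_t$ consists of the cubic terms containing $f$ or $\bar f$.

Define $\mathcal Q_t(z)=\int_0^t\mathcal P_{t'}(z)\,dt'$ at fixed $z$. For three given incoming momenta, time enters $\mathcal P_t$ only through $f(t)e^{i\Xi t}$ or its conjugate, where $\Xi$ is the mismatch of kinetic energies. The Fourier kernel of $\mathcal Q_t$ is therefore bounded by $g_-\eta$, with $\eta=\eta([0,T])$, for all momenta.

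Consequently $\mathcal Q_t$ comes from a trilinear map of norm $O(\eta)$ in $\mathcal W$. By Minkowski's inequality, the same holds when one argument and the output are measured in $L^2$. Along the solution, the chain rule gives

$$
\int_0^t\mathcal P_{t'}(z(t'))\,dt'=\mathcal Q_t(z(t))-\int_0^t\mathcal Q'_{t'}(z(t'))\,\dot z(t')\,dt' , \tag{17}
$$

where the prime on $\mathcal Q$ denotes the derivative with respect to $z$.

While $\|z\|_{\mathcal W}\le B_0+1$, the norm of $\dot z$ is bounded, so the right side of Eq. (17) is $O(\eta)$. The map $\mathcal F_t$ is Lipschitz on this ball, and Gronwall's inequality gives $\|z-z^0\|_{\mathcal W}\le C\eta$. If $C\eta<1$, the solution never reaches the edge of the ball. It then exists, and obeys this estimate, up to time $T$.

A small perturbation obeys $\dot z_1=[\mathcal F'_t(z)+\mathcal P'_t(z)]z_1$, whose generator is bounded on $L^2$. Applying Eq. (17) to the pair $(z,z_1)$ bounds the integral of $\mathcal P'_t(z)z_1$ by $C\eta\|z_1(0)\|_2$. We also have $\mathcal F'_t(z)-\mathcal F'_t(z^0)=O(\eta)$ in operator norm. A second use of Gronwall's inequality completes the proof of the following statement.

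**Result 2.** *There are constants $\eta_0$ and $C$, depending only on $B_0,T,g_\pm,\nu,\mu$, such that for $\eta\le\eta_0$ and $t\le T$*

$$
\|\chi-\chi^0\|_{\mathcal W}\le C\eta,\qquad\|\mathcal S-\mathcal S^0\|_{L^2\to L^2}\le C\eta . \tag{18}
$$

*Here $\mathcal S$ and $\mathcal S^0$ are the Bogoliubov propagators around $\chi$ and $\chi^0$. For the linear sweep, $\eta=O(\alpha^{-1/2})$.*

On a ring, conservation of energy and atom number keeps every finite-energy averaged solution bounded in $\mathcal W$. The result therefore covers the growth and collision of bubbles.

It also controls quantum noise at the Bogoliubov level. The antilinear part $V$ of $(\mathcal S^0)^{-1}\mathcal S$ has norm $O(\eta)$. For a coherent initial state, $VV^\dagger$ is the density matrix of the excitations added by the drive to the averaged evolution. No mode contains more than $O(\eta^2)$ of them.

Unequal scattering lengths add terms in $e^{\pm2i\theta}$ to Eq. (3). The proof is unchanged if $\eta$ also bounds the oscillating part of these factors.

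### B. Survival of the barrier

A simulator of quantum decay must not decay classically below the barrier. We now establish this on the infinite line. We take $\chi-\chi_F\in H^1(\mathbb R)$, meaning that the deviation and its first derivative are square integrable.

The averaged energy relative to the false vacuum is

$$
\mathcal E=\int dx\Big[\frac{|\partial_x\chi|^2}{2m}+U(\chi)\Big],\qquad U=\frac{g_+}2(\rho-2\rho_0)^2+g_-\big(|a|^2|b|^2+J\,\mathrm{Re}\,\bar a^2b^2\big)-2\nu|b|^2 .
$$

Let $\mathcal C$ be the circle of false vacua, on which $|a|^2=2\rho_0$ and $b=0$. Because $\lambda>1$, there is a constant $c_0>0$ such that, near $\mathcal C$,

$$
U\ge c_0\big[(\rho-2\rho_0)^2+|b|^2\big]. \tag{19}
$$

The far side of the barrier, $\mathcal Z=\{U\le0\}\setminus\mathcal C$, is therefore compact and separated from $\mathcal C$. It contains the true vacuum. Define

$$
\mathsf d(\chi)=\inf_{\text{paths from }\mathcal C\text{ to }\chi}\int\sqrt{2\max(U,0)/m}\;|d\chi|,\qquad\mathcal E_b=2\min_{\mathcal Z}\mathsf d>0 . \tag{20}
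$$

The quantity $\mathcal E_b$ is the Jacobi form of the energy of the static critical bubble.

Assume that the initial profile takes no value in $\mathcal Z$, and that $\mathcal E(0)<\mathcal E_b$. Put $\mathcal E_*=[\mathcal E(0)+\mathcal E_b]/2$. We follow the solution for as long as it avoids $\mathcal Z$ and $\mathcal E\le\mathcal E_*$. Constants below depend only on the parameters of $H[J]$, on $\mathcal E(0)$ and on $\|\chi(0)-\chi_F\|_2$.

First, $U\ge0$ along the profile. The energy density is thus at least $\sqrt{2U/m}\,|\partial_x\chi|$. Integrating on both sides of any point $x$ gives $2\mathsf d(\chi(x))\le\mathcal E_*$.

All values of the field therefore lie in the compact set $\{2\mathsf d\le\mathcal E_*\}$, which is disjoint from $\mathcal Z$. By compactness, Eq. (19) holds on this whole set with a smaller $c_0$. Hence

$$
\|\chi\|_\infty+\|\partial_x\chi\|_2+\|\rho-2\rho_0\|_2+\|b\|_2\le C .
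$$

The non-kinetic terms in the equation for $a$ are $[g_+(\rho-2\rho_0)+g_-|b|^2]a+g_-q\bar ab^2$. They are bounded in $L^2$, so $\|a-\sqrt{2\rho_0}\|_2$ grows at most linearly in time. On the window $I_j=[j/G,(j+1)/G]$ we obtain

$$
\|\chi-\chi_F\|_{H^1}\le C(1+j). \tag{21}
$$

Second, only the terms of Eq. (4) containing $f$ change $\mathcal E$. Differentiating the energy shows that $\dot{\mathcal E}$ is a finite sum of spatial integrals, each multiplied by $f$ or $\bar f$. Each integrand is a product of between two and six components of $\chi-\chi_F$ or their conjugates. At most two factors carry a derivative, and none carries two. This identity, obtained for smooth data, extends to $H^1$ by continuous dependence on the data.

These integrals converge absolutely in Fourier space. Indeed, we may estimate two factors, including the differentiated ones, in $L^2$. The other factors are estimated in the Wiener norm, which is bounded by the $H^1$ norm.

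We can therefore apply Eq. (17) to $\dot{\mathcal E}$ on each window, with $z=e^{-it\partial_x^2/2m}(\chi-\chi_F)$. The corresponding $\mathcal Q$ has degree at most six and multilinear norms at most $C\eta(I_j)$. Equations (4) and (21) give $\|\dot z\|_{H^1}\le C(1+j)^3$. The energy change within $I_j$ is thus at most $C(1+j)^{8}\eta(I_j)$, and

$$
|\mathcal E(t)-\mathcal E(0)|\le C\,\Sigma,\qquad\Sigma=\sum_{j\ge0}(1+j)^8\,\eta(I_j). \tag{22}
$$

Finally, suppose that $C\Sigma<\mathcal E_*-\mathcal E(0)$. Then the energy cannot reach $\mathcal E_*$. The field cannot reach $\mathcal Z$, since it evolves continuously in the supremum norm and stays at a positive distance from that set. Equation (21) excludes blow-up, because the local existence time depends only on the $H^1$ norm. The assumptions under which we followed the solution therefore never fail.

For the exponential sweep $\omega=We^{t/\tau}$, Eq. (9) gives $\Sigma=O(W^{-1/2})$. This proves the following.

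**Result 3.** *Let the initial profile avoid $\mathcal Z$ and have $\mathcal E(0)<\mathcal E_b$. For any $\tau>0$ and sufficiently large $W$, the exponentially swept solution exists for all $t\ge0$ and never enters $\mathcal Z$ at any point. Its energy stays within $O(W^{-1/2})$ of $\mathcal E(0)$.*

The threshold for $W$ depends on the initial state only through $\mathcal E(0)$ and $\|\chi(0)-\chi_F\|_2$. An unending sweep is of course an idealization. Over a finite time only finitely many windows enter Eq. (22), and a sufficiently fast linear sweep is enough.

## V. Minimum loss rate

Sweeping spreads the created pairs over many modes. We now ask how far any waveform can reduce their total number. Both vacua are present during the decay, so we use the mean density of quasiparticles at the final time,

$$
\mathcal N=\frac12\sum_{\text{vacua}}\int\frac{d^dk}{(2\pi)^d}\,n_k(T).
$$

We fix $H[J]$ and $T$, and allow arbitrary continuously differentiable drives $\theta$. A sequence of drives is called *admissible* if it realizes the effective Hamiltonian, in the sense that

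$$
\sup_{t\le T}\Big|\int_0^t(q-J)\,dt'\Big|\to0 .
$$

The drive power is proportional to $R^2=T^{-1}\int_0^T\dot\theta^2dt$. Admissibility forces $R\to\infty$. Otherwise a subsequence of the functions $q$ would converge uniformly to a function of modulus one, whereas $J<1$.

### A. Sum rule

The substitution $\beta\to i\bar\beta$ turns the true-vacuum equation into Eq. (10) with $E=-(e_k+G+2\nu)$. Both vacua are thus described by one Zakharov-Shabat system [21],

$$
i\dot u=Eu+G\bar qv,\qquad i\dot v=-Gqu-Ev,\qquad u(0)=1,\quad v(0)=0 .
$$

For real $E$ define $s(E)=\ln|u(T)|^2=\ln(1+|v(T)|^2)$. Its integral is fixed by the known nonlinear Plancherel identity [22]. We derive this identity together with a remainder estimate that we need.

For $\mathrm{Im}\,E\ge0$, the quantity $|u|^2-|v|^2$ is nondecreasing. The ratio $w=v/u$ is therefore analytic in $E$, with $|w|<1$. It satisfies

$$
\dot w=2iEw+iG(q+\bar qw^2),\qquad\ln\big[e^{iET}u(T)\big]=-iG\int_0^T\bar q\,w\,dt .
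$$

The logarithm is bounded in the upper half plane, so Poisson's formula applies to its real part.

At $E=iy$, integrating the equation for $w$ gives $|w|\le G/y$. The term $\bar qw^2$ therefore contributes at most $G^3/2y^3$ to $w$. Poisson's formula becomes

$$
\int\frac{y^2s(E)}{E^2+y^2}\,dE=\pi G^2y\int_0^T\!\!\int_0^T\mathrm{Re}[\bar q(t)q(t')]\,e^{-2y|t-t'|}dt\,dt'+\mathcal R,\qquad|\mathcal R|\le\frac{\pi G^4T}{y^2}. \tag{23}
$$

So far we have used only $|q|\le1$. Letting $y\to\infty$ gives $\int s\,dE=\pi G^2\int|q|^2dt$. This equals $\pi G^2T$ for every physical drive, but only $\pi G^2J^2T$ for the averaged model.

For an admissible sequence, Eq. (14) shows that $s$ converges to its averaged counterpart uniformly on bounded intervals of $E$. The difference of the two sum rules must therefore escape to high energy:

$$
\lim_{\Lambda\to\infty}\ \lim_{\text{drives}}\int_{|E|>\Lambda}s\,dE=s_\infty\equiv\pi G^2(1-J^2)\,T . \tag{24}
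$$

The available power limits how far it can escape. For $|q|=1$ we have $\mathrm{Re}[\bar q(t)q(t')]=1-|q(t)-q(t')|^2/2$. The Cauchy-Schwarz inequality gives $\int|q(t+t_1)-q(t)|^2dt\le16R^2Tt_1^2$. Inserting these in Eq. (23) and subtracting from the sum rule, we find

$$
\int\frac{y^2E^2}{E^2+y^2}\,s(E)\,dE\le\pi G^2T\Big(4R^2+G^2+\frac y{2T}\Big). \tag{25}
$$

### B. Lower bound

At large $|E|$ the Bogoliubov transformation differs from the identity by $O(G/|E|)$. The propagator of Eq. (10) has norm at most $e^{GT}$. Hence, for every drive,

$$
\big|\sqrt{n_k}-|v(T)|\big|\le C/|E|\qquad(|E|\ge2G). \tag{26}
$$

The right side has $L^2$ norm $O(\Lambda^{-1/2})$ on $|E|>\Lambda$. By the triangle inequality, it can be dropped in the double limit of Eq. (24), also in the presence of a bounded weight.

In two dimensions the density of states is $m/2\pi$. Using $|v|^2\ge s$ and Eq. (24), we obtain $\liminf\mathcal N\ge ms_\infty/4\pi$.

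In one dimension the density of states is $\pi^{-1}\sqrt{m/2e_k}$, and $e_k\le|E|$. Put $X=2R/\sqrt{1-J^2}$. Convexity of $|E|^{-1/2}$ as a function of $E^2$ gives

$$
\sqrt{X/|E|}\ge\Pi(E)\equiv\frac54-\frac{\min(E^2,5X^2)}{4X^2}\ge0 .
$$

We also have $\min(E^2,5X^2)\le(1+5X^2/y^2)\,y^2E^2/(E^2+y^2)$. Taking $y=R^{3/2}G^{-1/2}$ in Eq. (25) therefore yields

$$
\int s\,\min(E^2,5X^2)\,dE\le[1+o(1)]\,s_\infty X^2 .
$$

In the double limit, $\int_{|E|>\Lambda}\Pi s\,dE$ is thus at least $\frac54s_\infty-\frac14s_\infty=s_\infty$. With Eq. (26), this gives $\mathcal N\ge[1-o(1)]\,(s_\infty/2\pi)\sqrt{m/2X}$.

### C. Swept drive

Now take linear sweeps with $\alpha\to\infty$ and $\alpha/W\to0$. They are admissible by Eq. (9), and $R=[1+o(1)]\,\delta W/\sqrt2$.

By Eq. (16), the modes with $2|E|\le(1-\varepsilon)W$ contribute only $O(W^{d/2-2})$ to $\mathcal N$. For the remaining modes, Eqs. (15) and (26) show that $|v|\to0$ uniformly, so $|v|^2=[1+o(1)]s$. By Eqs. (24) and (26), the integral of $n_k$ over these values of $E$ is at most $s_\infty+o(1)$.

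We bound the density of states by its value at the lower end of this range, and then let $\varepsilon\to0$. This gives $\mathcal N\le[1+o(1)](s_\infty/2\pi)\sqrt{m/W}$ in one dimension, and $\mathcal N\le ms_\infty/4\pi+o(1)$ in two. Combining the upper and lower bounds, we reach our last result.

**Result 4.** *Every admissible sequence of drives satisfies*

$$
\mathcal N\ge[1-o(1)]\,\frac{G^2(1-J^2)\,T}{4}\times\begin{cases}(1-J^2)^{1/4}\sqrt{m/R},&d=1,\\[2pt] m,&d=2 .\end{cases} \tag{27}
$$

*Linear sweeps with $\alpha\to\infty$ and $\alpha/W\to0$ attain this bound for $d=2$. For $d=1$ they exceed it asymptotically by at most the factor*

$$
\Big(\frac{8\delta^2}{1-J^2}\Big)^{1/4}=1+O(\delta^2). \tag{28}
$$

At the modulation depth $\delta=0.041$ of Ref. [4], this factor is below $1.0013$.

For small $\delta$, the swept drive gives $\mathcal N\simeq\gamma^2T\sqrt{m/W}$ in one dimension and $\mathcal N\simeq m\gamma^2T/2$ in two. These are the golden-rule values for spontaneous pair emission. The sweep removes the stimulated emission, and the sum rule shows that no waveform can remove the rest from both vacua.

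## VI. Experimental proposal

The only change to the protocol of Ref. [4] is in the radio-frequency envelope. Its frequency is swept, and its amplitude is raised in proportion so that $\delta$ stays fixed.

The constants in our bounds are conservative, and the parameters below do not satisfy $\kappa<1$. The numbers in this section are therefore estimates from the standard single-resonance approximation, rather than consequences of the proofs. In that approximation a complete passage through resonance gives

$$
n_k=e^{2\pi\gamma^2/\alpha}-1 .
$$

We take the symmetric example of Ref. [4], with $\nu/G=2\times10^{-3}$, $\lambda=1.3$, $W=50\,\omega_0$ and $T=30/\omega_0$. The density is $\rho_0=1000\,\omega_0/c_s$, where $c_s=\sqrt{G/m}$ is the speed of sound. These values give $\gamma\simeq0.92\,\omega_0$.

At fixed frequency, linear theory predicts a resonant occupation $\sinh^2\gamma T$ of order $10^{23}$, so the condensate would be destroyed well before time $T$. Sweeping from $50\,\omega_0$ to $150\,\omega_0$ gives instead $n_k\simeq4$, for $19\lesssim|k|c_s/\omega_0\lesssim38$. This amounts to about 1% of the atoms.

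This estimate and Result 4 assume a strictly low-dimensional gas. If the sweep crosses the threshold for transverse excitation, the additional channels add to the loss.

## VII. Conclusions

Sweeping the modulation frequency removes the exponential instability of the two-component false vacuum simulator, with no cutoff, damping or third component. Both vacua have bounded gain at all wavenumbers. Bubbles and their Bogoliubov fluctuations follow the effective Hamiltonian, and in one dimension the classical barrier is preserved. The remaining production of excitations is asymptotically the least possible in two dimensions, and within a factor $1+O(\delta^2)$ of the least possible in one.

These results are proved within Gross-Pitaevskii and Bogoliubov theory. We have not calculated the many-body tunneling rate in the presence of the drive, or the effect of the emitted pairs on that rate. Those are the next quantities needed to compare a swept experiment with Coleman's theory.
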